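\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,mathtools,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{prob}{Problem}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ksubsp}[2]{\Omega_{#1}^{(#2)}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tp}{^{\mathsf{T}}}

\title{The Erd\H{o}s--S\'os forbidden intersection problem for subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $2t\leqslant k\leqslant n/2$, and let $n$ exceed a fixed power of $2t$.
We prove that a family of $k$-dimensional subspaces of $\mathbb{F}_q^n$, no two of which meet in dimension exactly $t-1$, obeys the Frankl--Wilson bound for $t$-intersecting families, with the same optimal families.
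The condition $k\geqslant 2t$ is best possible for $t\geqslant 2$, and the threshold for $n$ does not depend on $q$ or $k$.
We also obtain an exact result for the biased measure of Tanaka and Tokushige.
\end{abstract}

\maketitle

\section{Introduction}

A $t$-intersecting family is one in which the intersection sizes $0,1,\dots,t-1$ are all forbidden.
This paper shows that, for subspaces of a large vector space, forbidding the single dimension $t-1$ already forces the Erd\H{o}s--Ko--Rado bound, both for uniform families and for the biased measure.

We first recall the situation for subsets.
Erd\H{o}s and S\'os (see \cite{Erdos}) asked how large a family of $k$-subsets of an $n$-set can be if no two members share exactly $t-1$ elements.
Frankl and F\"uredi answered the question for fixed $k\geqslant 2t$ and large $n$, and the restriction on $k$ was relaxed much later.

\begin{oldthm}[\cite{FF,KL,EKeL}]\label{thmA}
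Let $\epsilon>0$, $n\geqslant n_0(t,\epsilon)$, and $2t\leqslant k\leqslant(\frac12-\epsilon)n$.
A family of $k$-subsets of an $n$-set in which no two members share exactly $t-1$ elements is no larger than the largest $t$-intersecting family.
\end{oldthm}

We turn to subspaces, using the notation of \cite{TT}.
Let $q$ be a prime power.
We write $\Omega_n$ for the set of subspaces of $\Fq^n$, and $\ksubsp{n}{k}$ for the set of those of dimension $k$, which we call $k$-spaces.
Points are $1$-spaces.
The Gaussian coefficient is $\qbinom{n}{k}=|\ksubsp{n}{k}|$, and $[n]=\qbinom{n}{1}$.
A family $U\subset\Omega_n$ is \emph{$t$-intersecting} if $\dim(x\cap y)\geqslant t$ for all $x,y\in U$, and is \emph{$j$-avoiding} if $\dim(x\cap y)\neq j$ for all $x,y\in U$.
A \emph{star} consists of all $k$-spaces containing a given $t$-space, its \emph{center}.
A \emph{dual star}, defined only when $n=2k$, consists of all $k$-spaces contained in a given $(n-t)$-space.
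Both have $\qbinom{n-t}{k-t}$ members.

\begin{oldthm}[Frankl--Wilson \cite{FW}]\label{thmB}
Let $n\geqslant 2k$.
Every $t$-intersecting family in $\ksubsp{n}{k}$ has at most $\qbinom{n-t}{k-t}$ members.
\end{oldthm}

Equality holds only for stars and dual stars; see \cite{Tanaka}.
The structure of large $t$-intersecting families is by now known in much greater detail \cite{IK,LLWW}.
For $(t-1)$-avoiding families, the best general bound that we know of comes from the linear algebra method of Frankl and Graham.

\begin{oldthm}[cf.~\cite{FG}]\label{thmC}
Let $k\geqslant 2t-1$.
Every $(t-1)$-avoiding family in $\ksubsp{n}{k}$ has at most $\qbinom{n}{k-t}$ members.
\end{oldthm}

This exceeds the size of a star by a factor of about $q^{t(k-t)}$.
An exact forbidden intersection theorem for invertible linear maps was proved by Ellis, Kindler, and Lifshitz \cite{EKiL}.
Our main result is the exact theorem for subspaces.

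\begin{thm}\label{thm1}
There is an absolute constant $C$ such that the following holds for all $q$ and all $t\geqslant 1$.
Let $n\geqslant(2t)^C$ and $2t\leqslant k\leqslant\frac n2$.
If a family $U\subset\ksubsp{n}{k}$ is $(t-1)$-avoiding, then
\begin{equation*}
	|U|\leqslant\qbinom{n-t}{k-t}.
\end{equation*}
Moreover, if $|U|\geqslant(1-q^{-tn})\qbinom{n-t}{k-t}$, then $U$ is contained in a star, or $n=2k$ and $U$ is contained in a dual star.
\end{thm}

Unlike Theorem~\ref{thmA}, this reaches $k=\frac n2$, and hence it also settles the case $k>\frac n2$ by duality.
The hypotheses are of the right shape: for $t\geqslant2$ the bound fails when $t\leqslant k<2t$ and $n$ is large, and the threshold for $n$ must be at least quadratic in $t$.
See Section~\ref{sec5}.

The main step towards Theorem~\ref{thm1} is the following approximate statement.

\begin{thm}\label{thm2}
Under the hypotheses of Theorem~\ref{thm1}, suppose that $|U|\geqslant(1-q^{-n})\qbinom{n-t}{k-t}$.
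Then all but at most $q^{-10t^3}\qbinom{n-t}{k-t}$ members of $U$ can be covered by at most $q^{n/100}$ stars and dual stars.
\end{thm}

Next, we consider non-uniform families.
For $\sigma>0$, Tanaka and Tokushige \cite{TT} introduced the probability measure
\begin{equation*}
	\mu_\sigma(U):=\sum_{x\in U}\phi_{\sigma,n}(\dim x),\qquad
	\phi_{\sigma,n}(k):=\frac{\sigma^kq^{\binom k2}}{\prod_{j=0}^{n-1}(1+\sigma q^j)},
\end{equation*}
on $\Omega_n$.
Let $A_n^{(t)}$ be the family of all subspaces containing a fixed $t$-space.
They asked when $A_n^{(t)}$ has the largest measure among $t$-intersecting families, and proved that it is asymptotically optimal if $\sigma=q^{-(1-\theta)n}$ with $0<\theta<\frac12$.
In this range we obtain an exact answer under the weaker condition.
Let $Z_n^{(t)}$ be the family of subspaces of dimension at most $t-2$, which may be added to any $(t-1)$-avoiding family.

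\begin{thm}\label{thm3}
Let $\epsilon>0$, $n\geqslant n_0(t,\epsilon)$, and $\sigma=q^{-(1-\theta)n}$ with $\epsilon\leqslant\theta\leqslant\frac12-\epsilon$.
If a family $U\subset\Omega_n$ is $(t-1)$-avoiding, then
\begin{equation*}
	\mu_\sigma(U)\leqslant\mu_\sigma(A_n^{(t)}\cup Z_n^{(t)}),
\end{equation*}
with equality only if $U=A_n^{(t)}\cup Z_n^{(t)}$ for some choice of the fixed $t$-space.
\end{thm}

The case $t=1$ contains \cite[Conjecture 1]{TT}.

In Section~\ref{sec2}, we deduce Theorem~\ref{thm1} from Theorem~\ref{thm2} by comparing shadows.
In Section~\ref{sec3}, we prove Theorem~\ref{thm2}, with a separate argument for each of three ranges of $k$.
For small $k$, we follow the plan of Frankl and F\"uredi \cite{FF} and count subspaces that lie in only one member.
Here we need $q^{t(k-t)}$ of them in each member, where one suffices for sets.
For intermediate $k$, we adapt the spread approximations of Kupavskii and Zakharov \cite{KZ}.
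For $k$ close to $\frac n2$, we use Fourier analysis on matrices.
Section~\ref{sec4} contains the proof of Theorem~\ref{thm3}.
Apart from Shearer's inequality and two known lists of singular values, the proofs are self-contained.

\section{Proof of Theorem~\ref{thm1}}\label{sec2}

In this section and the next, we write $V:=\Fq^n$ and
\begin{equation*}
	\ell:=t-1,\quad h:=k-t,\quad N:=n-k,\quad F:=\qbinom{n-t}{h},\quad \delta:=q^{-10t^3}.
\end{equation*}
Thus $h\geqslant t$ and $N\geqslant k$.
The symbol $O_*(1)$ stands for a quantity of absolute value at most $(2t)^c$, where $c$ is an absolute constant independent of $C$.
The constant $C$ is chosen last, so $n$ is much larger than any such quantity.
We use this without further comment.
All estimates are uniform in $q\geqslant2$.
The \emph{density} of a subset of a finite set is its relative size, and random choices are uniform.

We have
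\begin{equation}\label{gauss}
	q^{a(m-a)}\leqslant\qbinom ma\leqslant 4q^{a(m-a)}.
\end{equation}
For a fixed $y\in\ksubsp mb$ and a random $x\in\ksubsp ma$, where $a+b\leqslant m$, a union bound and \eqref{gauss} respectively give
\begin{equation}\label{generic}
	\Pr[x\cap y\neq0]\leqslant q^{a+b-m},\qquad \Pr[x\cap y=0]\geqslant\tfrac14 .
\end{equation}
We use Shearer's inequality \cite{CGFS} in the following form: if a non-empty set of $a$-tuples over a finite set has density $\alpha$, then one of its projections onto $j$ coordinates has density at least $\alpha^{j/a}$.

For $g\geqslant1$, the value at $q$ of the $(g+1)$th cyclotomic polynomial exceeds $1$.
Let $\pi_g$ be a prime dividing it.
Then $\pi_g\nmid q$, and the factorization of Gaussian coefficients into cyclotomic polynomials shows that
\begin{equation}\label{cyclo}
	\qbinom{a+b}{a}\equiv0\pmod{\pi_g}\qquad(a,b\leqslant g<a+b).
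\end{equation}

For a family $A$ of $a$-spaces and a subspace $z$ with $\dim z\leqslant a$, let $\alpha_A(z)$ denote the proportion of the $a$-spaces containing $z$ that belong to $A$.

\begin{lemma}\label{mixing}
Let $A\subset\ksubsp ma$ and $B\subset\ksubsp mb$ have densities $\alpha$ and $\beta$.
\begin{enumerate}
\item[(i)] If $a+b\leqslant m$ and $\alpha\beta>q^{-m}$, then $x\cap y=0$ for some $x\in A$ and $y\in B$.
\item[(ii)] For a random $j$-space $z$, where $j\leqslant a$, the variable $\alpha_A(z)$ has mean $\alpha$ and variance at most $q^{j-a}\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the block diagonalization in \cite{ST}; see also \cite{FW} and \cite[Section 2]{TT}.
The disjointness matrix of $a$-spaces and $b$-spaces has non-zero singular values $\theta_i$ $(0\leqslant i\leqslant\min\{a,b\})$, where $\theta_0$ belongs to the constant vectors, and for $i\geqslant1$,
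\begin{equation*}
	\frac{\theta_i^2}{\theta_0^2}=q^{i(i-1-a-b)}\prod_{j=0}^{i-1}\frac{[a-j][b-j]}{[m-b-j][m-a-j]}
	\leqslant q^{i(i-1+a+b-2m)}\leqslant q^{-m}.
\end{equation*}
If there is no disjoint pair, then $\alpha\beta\leqslant q^{-m/2}\sqrt{\alpha\beta}$.
This proves (i).
The squared singular values of the inclusion matrix of $j$-spaces and $a$-spaces are $q^{i(a-j)}\qbinom{a-i}{a-j}\qbinom{m-j-i}{a-j}$, where $i=0$ again belongs to the constant vectors.
The $i$th value is at most $q^{-i(a-j)}$ times the zeroth, and (ii) follows.
\end{proof}

The next lemma is the argument of Frankl and Graham \cite{FG}, in the form that we need.

\begin{lemma}\label{shadow}
Let $1\leqslant j\leqslant g$, and let $W$ be a $j$-avoiding family of $(g+j+1)$-spaces.
Then at least $|W|$ different $g$-spaces lie in members of $W$.
\end{lemma}

\begin{proof}
Let $P(s):=\prod_{i=1}^g(q^{s-j-i}-1)/(q^i-1)$.
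Then $P(g+j+1)=1$, and $P(s)=0$ for $j<s\leqslant g+j$.
For $1\leqslant a\leqslant j$, the number $P(j-a)$ is $\pm\qbinom{g+a}{g}$ times a power of $q$.
By \eqref{cyclo}, the matrix $Q:=(P(\dim(x\cap y)))_{x,y\in W}$ is the identity modulo $\pi_g$, so it is nonsingular over $\mathbb{Q}$.

Let $M_i$ be the inclusion matrix with rows indexed by $W$ and columns by $i$-spaces.
As $P(s)$ is a polynomial of degree $g$ in $q^s$, the matrix $Q$ is a linear combination of the $M_iM_i\tp$ with $i\leqslant g$.
The columns of these $M_i$ lie in the column space of $M_g$.
Hence $M_g$ has rank $|W|$, and so it has at least $|W|$ non-zero columns.
\end{proof}

We first treat families that are close to a star.

\begin{claim}\label{missing}
Let $T$ be a $t$-space, let $y\not\supset T$ be a subspace with $\dim y\geqslant t$, and put $j:=\ell-\dim(y\cap T)$.
Let $w$ be a $(t+j)$-space with $T\subset w\subset T+y$.
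If $t+j\leqslant a\leqslant n-\dim y+\ell$, then at least a quarter of the $a$-spaces containing $w$ meet $y$ in dimension $\ell$.
\end{claim}

\begin{proof}
Since $w=T+(w\cap y)$, we have $\dim(w\cap y)=\ell$ and $\dim((w+y)/w)=\dim y-\ell$.
Apply \eqref{generic} in $V/w$.
\end{proof}

\begin{lemma}\label{near}
Let $U\subset\ksubsp nk$ be $\ell$-avoiding, and suppose that a star $S$ satisfies $|S\setminus U|=\varepsilon F$ with $4\varepsilon\leqslant q^{-4t^3}$.
Then $U\subset S$ or $|U|<(1-q^{-tn})F$.
\end{lemma}

\begin{proof}
Let $T$ be the center of $S$.
Call a $j$-space $w/T$ of $V/T$ \emph{bad} if $\alpha_U(w)\leqslant\frac34$.
For each $j\leqslant\ell$, the bad $j$-spaces have density at most $4\varepsilon$.

Suppose that $y\in U\setminus S$, and put $u:=y\cap T$ and $j:=\ell-\dim u$.
By Claim~\ref{missing}, all $j$-spaces in $(y+T)/T$ are bad.
Hence $4\varepsilon\geqslant q^{-\ell n}$.
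Also $j\geqslant1$, because $4\varepsilon<1$, and so $t\geqslant2$.

Fix $u$, and consider the family $W:=\{y/u:y\in U,\ y\cap T=u\}$.
It is $j$-avoiding, and its members have dimension $h+j+1$.
An $h$-space in a member of $W$ projects onto an $h$-space of $V/T$ all of whose $j$-subspaces are bad.
By Shearer's inequality, applied to their ordered bases, there are at most $4(4\varepsilon)^{h/j}F$ such $h$-spaces in $V/T$.
Each has $q^{h(j+1)}\leqslant q^{ht}$ lifts to $V/u$.
Now apply Lemma~\ref{shadow} and sum over the at most $q^{t^2}\leqslant q^{ht}$ choices of $u$.
Since $h\geqslant t$ implies $\frac h\ell-1\geqslant\frac h{t^2}$, we obtain
\begin{equation*}
	|U\setminus S|\leqslant 4q^{2ht}(4\varepsilon)^{h/\ell}F\leqslant16q^{-2ht}\varepsilon F\leqslant\tfrac12\varepsilon F.
\end{equation*}
Thus $|U|\leqslant(1-\frac18q^{-\ell n})F<(1-q^{-tn})F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}, assuming Theorem~\ref{thm2}]
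It suffices to prove the second assertion, so let $|U|\geqslant(1-q^{-tn})F$.
Put $\gamma:=q^{-n/50}$.
Assign each member covered in Theorem~\ref{thm2} to one star or dual star containing it, and discard the resulting parts with fewer than $\gamma F$ members.
We are left with disjoint parts $U_1,\dots,U_s$, where $s\leqslant q^{n/100}$, such that
\begin{equation}\label{parts}
	\alpha_i:=|U_i|/F\geqslant\gamma,\qquad \textstyle\sum_i\alpha_i\geqslant1-2\delta.
\end{equation}

We first show that stars and dual stars do not both occur.
Suppose that $n=2k$, that the members of $U_1$ contain a $t$-space $T$, and that those of $U_2$ lie in an $(n-t)$-space $H$.
Put $T_0:=T\cap H$.
At most $q^{t-h}F$ members $x\in U_1$ have $x+H\neq V$, and at most $q^{t-h}F$ members $y\in U_2$ have $y\cap T_0\neq0$.
Remove these, and apply the maps
\begin{equation*}
	x\mapsto(x\cap H)/T_0,\qquad y\mapsto(y+T_0)/T_0 .
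\end{equation*}
They preserve $\dim(x\cap y)$, and by symmetry each of them has fibers of constant size on its natural domain.
We thus get two families of density at least $\gamma/2$ in $H/T_0$.
The dimensions of their members are $h-\dim T_0$ and $k$, which add up to $\dim(H/T_0)$.
By Lemma~\ref{mixing}(ii) and Chebyshev's inequality, there is an $\ell$-space $z$ such that both families have density at least $\gamma/4$ among the subspaces containing $z$.
Lemma~\ref{mixing}(i), applied modulo $z$, gives two members that meet exactly in $z$, a contradiction.

When $n=2k$, the map $x\mapsto x^\perp$ preserves the dimensions of intersections and exchanges stars with dual stars.
So we may assume that the $U_i$ lie in stars, with distinct centers $T_i$.
For $v_1,\dots,v_j\in V$, where $j\leqslant h$, let
\begin{equation*}
	f_i(v_1,\dots,v_j):=\Pr[\,T_i+\langle v_1,\dots,v_h\rangle\in U_i\,],
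\end{equation*}
with $v_{j+1},\dots,v_h\in V$ random.
Let $G_i$ be the set of $(v_1,\dots,v_\ell)\in V^\ell$ such that $f_i(v_1,\dots,v_j)\geqslant\gamma^2$ for all $0\leqslant j\leqslant\ell$.

The mean of $f_i$ on $V^t$ is at least $(1-q^{-N})\alpha_i$.
The tuples for which $f_i<\gamma^2$ on a given subsequence contribute at most $\gamma^2$ to this mean.
Hence the $t$-tuples with $f_i\geqslant\gamma^2$ on every subsequence have density at least $(1-q^{-N})\alpha_i-2^t\gamma^2\geqslant(1-\delta)\alpha_i$.
By Shearer's inequality,
\begin{equation}\label{Gi}
	|G_i|/|V^\ell|\geqslant(1-\delta)\alpha_i^{1-1/t}.
\end{equation}

We claim that every tuple in $G_1\cap G_2$ is linearly dependent modulo $T_1+T_2$.
Suppose otherwise, and put
\begin{equation*}
	j:=\ell-\dim(T_1\cap T_2),\qquad w_i:=T_i+\langle v_1,\dots,v_j\rangle,\qquad w:=w_1+w_2 .
\end{equation*}
Then $\dim(w_1\cap w_2)=\ell$, $\dim w=t+2j+1$, and $\alpha_{U_i}(w_i)\geqslant\gamma^2$.
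By \eqref{generic}, all but a proportion $q^{t-N}$ of the $k$-spaces containing $w_i$ meet $w$ exactly in $w_i$.
The members of $U_i$ with this property project onto a family of $(h-j)$-spaces of density at least $\gamma^2/2$ in $V/w$, and $\dim(V/w)\geqslant2(h-j)$.
By Lemma~\ref{mixing}(i), two such members $x_1\in U_1$ and $x_2\in U_2$ satisfy $x_1\cap x_2\subset w$.
Then $x_1\cap x_2=w_1\cap w_2$, a contradiction.

The same holds for every pair of indices, so the $G_i$ are disjoint outside a set of density at most $s^2q^{3t-n}$.
Their densities therefore add up to at most $1+s^3q^{3t-n}\leqslant1+\delta$.
With \eqref{parts} and \eqref{Gi}, this gives
\begin{equation*}
	\max_i\alpha_i^{1/t}\geqslant\frac{\sum_i\alpha_i}{\sum_i\alpha_i^{1-1/t}}\geqslant\frac{(1-2\delta)(1-\delta)}{1+\delta}\geqslant1-4\delta .
\end{equation*}
So some $\alpha_i$ is at least $1-4t\delta$.
Since $16t\delta\leqslant q^{-4t^3}$, Lemma~\ref{near} shows that $U$ is contained in the star with center $T_i$.
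\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec3}

Put $\zeta:=10^{-4}t^{-2}$ and $k_0:=10^8t^4$.
We distinguish three cases: $k\leqslant k_0$; $k>k_0$ and $N\geqslant(1+\zeta)k$; and $N<(1+\zeta)k$.

A subspace $w$ is a \emph{kernel} of $U$ if there is a non-empty subfamily of $U$ whose members all contain $w$, such that each point outside $w$ lies in a proportion less than $q^{-k}$ of them.
Every member of $U$ is a kernel.

\begin{claim}\label{kernel}
If $w$ and $w'$ are kernels of $U$, possibly equal, then $\dim(w\cap w')\neq\ell$.
\end{claim}

\begin{proof}
A $k$-space has fewer than $q^k$ points.
So there is a member $x\supset w$ containing no point of $w'$ outside $w$, and then a member $x'\supset w'$ containing no point of $x$ outside $w'$.
We have $x\cap x'=w\cap w'$.
\end{proof}

\subsection{Small dimensions}

Let $k\leqslant k_0$, so that $k=O_*(1)$.
The following lemma takes the place of the theorem of Frankl and Katona \cite{FK} used in \cite{FF}.

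\begin{lemma}\label{closure}
Let $y$ be a space of dimension $\ell+1+g$, where $g\geqslant0$.
Let $\mathcal C$ be a family of subspaces of $y$ that contains $y$, is closed under intersection, and has no member of dimension $\ell$.
Then some subspace of $y$ of dimension at most $\max\{\ell,g\}$ lies in no member of $\mathcal C$ other than $y$.
\end{lemma}

\begin{proof}
If $g=0$, any $\ell$-space will do.
If $1\leqslant g<\ell$, keep only the members containing a fixed $(\ell-g)$-space and pass to the quotient.
This replaces $\ell$ by $g$.
So we may assume that $g\geqslant\max\{\ell,1\}$.

Let $\operatorname{M\ddot ob}$ be the M\"obius function of the poset $\mathcal C$, and put
\begin{equation*}
	P(\lambda):=\sum_{w\in\mathcal C}\operatorname{M\ddot ob}(w,y)\lambda^{\dim w}.
\end{equation*}
By M\"obius inversion, $P(q^j)$ counts the $j$-tuples of vectors of $y$ that lie in no member other than $y$.
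If the lemma fails, then $P(\lambda)=R(\lambda)\prod_{j=0}^g(\lambda-q^j)$, where $R\in\mathbb Z[\lambda]$ is monic of degree $\ell$.
By the $q$-binomial theorem and \eqref{cyclo}, the product over $j$ is congruent to $\lambda^{g+1}\pm q^{\binom{g+1}2}$ modulo $\pi_g$.
Since $g+1>\ell$, the coefficient of $\lambda^\ell$ in $P$ is non-zero modulo $\pi_g$.
This is impossible, as $\mathcal C$ has no member of dimension $\ell$.
\end{proof}

For each subspace $u$ of a member of $U$, we fix a set $L(u)$ of points.
If $u$ is a kernel, let $L(u):=\emptyset$.
Otherwise, take a maximal collection of members that contain $u$ and pairwise meet exactly in $u$.
It has at most $q^k$ members, and we let $L(u)$ consist of their points outside $u$.
Then $|L(u)|\leqslant q^{2k}$, and every member containing $u$ contains a point of $L(u)$.

For $x\in U$, call $w\subset x$ a \emph{flat} of $x$ if, for every $u\subset w$, each point of $L(u)$ that lies in $x$ also lies in $w$.
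Flats are kernels, $x$ is a flat, and the flats of $x$ are closed under intersection.
Let $\cl_x(z)$ be the smallest flat of $x$ containing $z$.
It is obtained from $z$ in at most $k$ steps, each of which selects a subspace $u$ of the current space and adds a point of $L(u)$.
Consequently,
\begin{equation}\label{M}
	\mathcal M:=\{\cl_x(z):x\in U,\ z\subset x,\ \dim z\leqslant h-1\}
\end{equation}
has at most $q^{(h-1)n+O_*(1)}$ elements, whereas $F\geqslant q^{hn-O_*(1)}$.

Call an $h$-space \emph{private} if it lies in exactly one member of $U$.

\begin{claim}\label{private}
Let $x\in U$.
If an $h$-space $w\subset x$ is not private, then $w\subset M\subset x$ for some $M\in\mathcal M$.
If $x\notin\mathcal M$, then $x$ contains a private $h$-space.
\end{claim}

\begin{proof}
Let $w\subset y:=x\cap x'$, where $x'\in U$ and $x'\neq x$.
By Claim~\ref{kernel}, Lemma~\ref{closure} applies to the intersections of the flats of $x$ with $x'$.
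Since $t\leqslant\dim y\leqslant k-1$ and $\ell\leqslant h-1$, it gives $z\subset y$ with $\dim z\leqslant h-1$ and $y\subset\cl_x(z)$.
Take $M:=\cl_x(z)$.

Lemma~\ref{closure}, applied to the flats of $x$ themselves, gives an $h$-space $w$ with $\cl_x(w)=x$.
If this $w$ is not private, then the flat $M$ just found equals $x$.
\end{proof}

Put $\delta':=\delta q^{-ht}/6$.
Call an $(h-1)$-space \emph{crowded} if it lies in more than $q^K$ elements of $\mathcal M$.
There are at most $q^{k^2-K}|\mathcal M|$ crowded spaces.
So we can choose $K=O_*(1)$ such that at most $\delta'F$ of the $h$-spaces of $V$ contain a crowded space.
For an uncrowded $(h-1)$-space $z\subset x$, let $S_x(z)$ be the sum of all $M\in\mathcal M$ with $z\subset M\subset x$.
It contains $z$, and it is already the sum of at most $k$ of these spaces.
Hence
\begin{equation}\label{few}
	\text{for a given $z$, there are at most $q^{O_*(1)}$ possibilities for $S_x(z)$.}
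\end{equation}

Remove from $U$ each $x$ such that
\begin{itemize}
\item $x\in\mathcal M$, or
\item some private $h$-space of $x$ contains a crowded space, or
\item some $S_x(z)$ contains a private $h$-space.
\end{itemize}
A private space determines its member.
So the second rule removes at most $\delta'F$ members, and by \eqref{few} the other two remove at most $q^{(h-1)n+O_*(1)}\leqslant\delta'F$.
Let $U'$ be the remaining family.

\begin{claim}\label{count}
Every $x\in U'$ contains at least $q^{ht}$ private $h$-spaces.
If equality holds, then they are the complements in $x$ of a $t$-space $T_x$, and $T_x\subset S_x(z)$ for every hyperplane $z$ of such a complement.
\end{claim}

\begin{proof}
Call an ordered basis $(v_1,\dots,v_h)$ of a private $h$-space of $x$ a \emph{frame}.
Frames exist by Claim~\ref{private}.
Given a frame, put $S_i:=S_x(\langle v_j:j\neq i\rangle)$.
As $x\in U'$, this is defined and does not contain $v_i$.
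By Claim~\ref{private}, replacing $v_i$ by any vector in $x\setminus S_i$ gives another frame.
Hence $(v_1,\dots,v_j,v)$ extends to a frame for every $v\in x\setminus\bigcap_{i>j}S_i$.
This intersection has codimension at least $h-j$ in $x$, because $S_i$ contains every vector of the frame except $v_i$.
Choosing the vectors one at a time, we find at least
\begin{equation*}
	\prod_{j=0}^{h-1}(q^k-q^{t+j})=q^{ht}\,|\mathrm{GL}_h(\Fq)|
\end{equation*}
frames.
This proves the inequality.

If equality holds, then exactly $q^k-q^t$ vectors occur first in a frame.
So, for every frame, $\bigcap_{i=1}^hS_i$ has dimension $t$ and is the set of vectors of $x$ that do not occur first in any frame.
Call it $T_x$.
Every private $h$-space of $x$ is a complement of $T_x$, and there are exactly $q^{ht}$ complements.
\end{proof}

The number of $h$-spaces of $V$ disjoint from a given $t$-space is $q^{ht}F$, so \eqref{generic} gives $\qbinom nh\leqslant(1+2q^{-N})q^{ht}F$.
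The number of $x\in U'$ with strict inequality in Claim~\ref{count} is therefore at most
\begin{equation*}
	\qbinom nh-q^{ht}|U'|\leqslant(2q^{-N}+q^{-n}+2\delta')q^{ht}F\leqslant\tfrac12\delta F.
\end{equation*}

For a $t$-space $T$, let $\alpha_TF$ be the number of the other members $x\in U'$ with $T_x=T$.
The $h$-tuples that span one of these members together with $T$ have density at least $\alpha_T/2$ in $V^h$.
This set is symmetric, so if $\alpha_T>0$, its projection onto the first $h-1$ coordinates has density at least $\frac12\alpha_T^{1-1/h}$.
By Claim~\ref{count} and \eqref{few}, each $(h-1)$-tuple lies in this projection for at most $q^{O_*(1)}$ choices of $T$.
Thus
\begin{equation*}
	\sum_{T:\,\alpha_T>0}\alpha_T^{1-1/h}\leqslant q^{O_*(1)}.
\end{equation*}
It follows that at most $q^{n/100}$ spaces $T$ have $\alpha_T\geqslant q^{-n/200}$, and that the remaining $\alpha_T$ add up to at most $q^{O_*(1)-n/(200h)}\leqslant\delta'$.
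The stars centered at the former spaces miss at most $(3\delta'+\frac12\delta)F\leqslant\delta F$ members of $U$.
This proves Theorem~\ref{thm2} for $k\leqslant k_0$.

\subsection{Intermediate dimensions}

In the two remaining cases we prove the following statement.
\begin{itemize}
\item[$(*)$] If $W\subset U$ and $|W|\geqslant\delta F$, then some star or dual star contains at least $q^{-n/200}|W|$ members of $W$.
\end{itemize}
This suffices.
Indeed, we may remove such subfamilies from $U$ one after another, and since $|U|\leqslant q^{n^2}$, fewer than $\delta F$ members remain after at most $q^{n/100}$ steps.

Let $k>k_0$ and $N\geqslant(1+\zeta)k$, so that $N-k\geqslant\zeta n/3$.
Put $R:=q^{\zeta n/(1000t)}$ and $D:=10^7t^4$.
We decompose $W$ as follows.
As long as the family $W'$ of remaining members has size at least $|W|/2$, choose a subspace $y$ that maximizes $\alpha_{W'}(y)R^{-\dim y}$, and split off the members containing $y$.
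We have $\alpha_{W'}(0)\geqslant q^{-tn}$ by \eqref{gauss}, so $R^{\dim y}\leqslant q^{tn}$, that is, $\dim y\leqslant D$.
We obtain parts $W_i$ and subspaces $y_i$ with $\sum_i|W_i|\geqslant|W|/2$.
Writing $\alpha_i:=\alpha_{W_i}$, we have
\begin{equation}\label{spread}
	\alpha_i(w)\leqslant R^{\dim w-\dim y_i}\alpha_i(y_i)\qquad(w\supset y_i,\ \dim w\leqslant k).
\end{equation}

Call $\bm v=(v_1,\dots,v_\ell)\in V^\ell$ \emph{good for $i$} if it is linearly independent modulo $y_i$ and
\begin{equation*}
	\alpha_i(y_i+\langle v_1,\dots,v_j\rangle)\geqslant\alpha_i(y_i)/(2t)\qquad(0\leqslant j\leqslant\ell).
\end{equation*}
Over the independent tuples, $\alpha_i(y_i+\langle\bm v\rangle)$ has mean $\alpha_i(y_i)$, and the tuples that are not good contribute at most half of this.
By \eqref{spread}, the good tuples have density at least $R^{-\ell}/4$ in $V^\ell$.
So we can fix $\bm v$ such that the set $I$ of indices for which it is good satisfies $\sum_{i\in I}|W_i|\geqslant R^{-\ell}|W|/8$.

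For $i\in I$ and $j\leqslant\ell$, the space $w=y_i+\langle v_1,\dots,v_j\rangle$ is a kernel.
Indeed, among the members of $W_i$ containing $w$, the proportion that contain a given point $p\not\subset w$ is
\begin{equation*}
	\frac{\alpha_i(w+p)}{\alpha_i(w)}\cdot\frac{[k-\dim w]}{[n-\dim w]}\leqslant2tR^tq^{-N}<q^{-k}.
\end{equation*}

Let $i,i'\in I$, possibly equal.
Starting from the pair $(y_i,y_{i'})$, add $v_1$ to the first space and then to the second, do the same with $v_2$, and so on.
The dimension of the intersection grows by at most one at each step, and it is at least $\ell$ at the end.
It never equals $\ell$, by Claim~\ref{kernel}.
Hence $\dim(y_i\cap y_{i'})\geqslant t$.

Fixing $i'$, we see that all the $W_i$ with $i\in I$ are covered by the stars with centers in $y_{i'}$.
There are at most $q^{Dt}$ of these, and $q^{-Dt}R^{-\ell}/8\geqslant q^{-n/200}$.
This proves $(*)$.

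\subsection{Dimensions close to one half}

Finally, let $k\leqslant N<(1+\zeta)k$.
Then $k\geqslant n/3$ is large, and $N-h\leqslant2\zeta k$.
We pass from subspaces to matrices.
The next lemma is in the spirit of the hypercontractive inequalities in \cite{KMS,EKiL,EvKL}.
We prove it directly, by counting additive relations among large Fourier coefficients; the lower bound \eqref{energy} for their number is the one used by Shkredov \cite{Shkredov}.

\begin{lemma}\label{matrices}
Let $h<a\leqslant N$ and $h<b\leqslant k$.
Let $\mathcal A\subset\Fq^{a\times b}$ have density $\alpha\geqslant q^{-2th}$, and suppose that no difference of two matrices in $\mathcal A$ has rank $h+1$.
Then there is a non-zero vector $u$ such that $X\mapsto Xu$ or $X\mapsto u\tp X$ is constant on at least $q^{-23t\zeta k}|\mathcal A|$ matrices of $\mathcal A$.
\end{lemma}

\begin{proof}
Let $\rho$ be the largest proportion of $\mathcal A$ on which one of these maps is constant.
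Clearly $\rho\geqslant q^{-N}$.
Fix a non-trivial additive character $\psi$ of $\Fq$.
For $Y\in\Fq^{a\times b}$, put $\psi_Y(X):=\psi(\operatorname{tr}(Y\tp X))$, and let $c(Y)$ be the mean of $\psi_Y$ on $\mathcal A$.
Let $\lambda_d$ be the mean of $\psi_Y$ on the matrices of rank $h+1$, where $\rk Y=d$.
Parseval's identity and the hypothesis give
\begin{equation}\label{fourier}
	\sum_Y|c(Y)|^2=\frac1\alpha,\qquad \sum_Y\lambda_{\rk Y}|c(Y)|^2=0.
\end{equation}

We first estimate $\lambda_d$.
Let $X$ be random of rank $h+1$, and condition on $z:=\ker X$, which has dimension $b-h-1\leqslant\ell$.
Let $J$ be the row space of $Y$, and put $i:=d-\dim(J\cap z)$.
Then $\psi_Y(X)=\psi(\sum_{j=1}^ip_j\tp v_j)$, where $p_1,\dots,p_i\in\Fq^a$ are fixed and linearly independent, and $(v_1,\dots,v_i)$ is a random linearly independent tuple.
Sum over these tuples by M\"obius inversion on their space of linear relations.
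Only the term of the zero tuple survives, and it equals $(-1)^iq^{\binom i2}$.
So the conditional mean has absolute value
\begin{equation*}
	\nu_i:=\prod_{j=0}^{i-1}\frac1{q^{a-j}-1}\leqslant q^{i^2-ih},
\end{equation*}
which is non-increasing in $i$.
The probability that $\dim(J\cap z)=d-i$ is at most $q^{d^2-(d-i)h}$.
Hence $|\lambda_d|\leqslant q^{-dh+O_*(1)}$ for $d\leqslant4t$.
For $d>4t$ we always have $i\geqslant3t$, so $|\lambda_d|\leqslant\nu_{3t}\leqslant\alpha/2$.

Since $\lambda_0=c(0)=1$, it follows from \eqref{fourier} that
\begin{equation*}
	\sum_{\rk Y=d}|c(Y)|^2\geqslant q^{dh-O_*(1)}
\end{equation*}
for some $1\leqslant d\leqslant4t$.
There are at most $q^{2dN}$ terms, so those with $|c(Y)|\leqslant q^{-dN}$ contribute at most $1$.
Divide the others into $dN$ classes according to $\lceil\log_q|c(Y)|\rceil$.
We find $0<\beta<1$ and a set $S$ of matrices of rank $d$ such that
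\begin{equation}\label{spectrum}
	|c(Y)|\geqslant\beta\quad(Y\in S),\qquad \beta^2|S|\geqslant q^{dN-9t\zeta k}.
\end{equation}

Let $r:=1/\zeta$, an even integer, and let $E$ be the number of solutions in $S$ of
\begin{equation}\label{relation}
	Y_1+\dots+Y_{r/2}=Y_{r/2+1}+\dots+Y_r .
\end{equation}
The function $g:=\sum_{Y\in S}\frac{|c(Y)|}{c(Y)}\psi_Y$ has mean at least $\beta|S|$ on $\mathcal A$, and the mean of $|g|^r$ on $\Fq^{a\times b}$ is at most $E$.
By convexity,
\begin{equation}\label{energy}
	E\geqslant\alpha(\beta|S|)^r.
\end{equation}

We now bound $E$ from above.
For any matrix $Y_0$ and any $u\neq0$, Parseval's identity on $\Fq^a$ gives
\begin{equation*}
	\sum_{p\in\Fq^a}|c(Y_0+pu\tp)|^2\leqslant q^a\sum_{v\in\Fq^a}\Pr_{X\in\mathcal A}[Xu=v]^2\leqslant q^N\rho .
\end{equation*}
So, with $\tau:=\min\{1,\rho/\beta^2\}$, we have
\begin{equation}\label{line}
	|\{p:Y_0+pu\tp\in S\}|\leqslant\tau q^N.
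\end{equation}
The same holds with $p\neq0$ fixed and $u$ varying.

For each $Y\in S$, fix a factorization $Y=\sum_{j=1}^dp_ju_j\tp$.
A solution of \eqref{relation} then yields $rd$ vectors of type $p$ and $rd$ vectors of type $u$.
With suitable signs, they are the columns of matrices $P$ and $Q$ with $PQ\tp=0$, so $\rk P+\rk Q\leqslant rd$.
List the vectors of $Y_1$, then those of $Y_2$, and so on.
Call a vector \emph{new} if it is not in the span of the earlier vectors of its type.
If $Y_i$ has $m_i$ new vectors, then
\begin{equation*}
	m_i\leqslant2d,\qquad m_1+\dots+m_r\leqslant rd.
\end{equation*}
Fix the positions of the new vectors, and the coefficients expressing each other vector in terms of the earlier ones.
There are $q^{O_*(1)}$ ways to do this.

Given these data and $Y_1,\dots,Y_{i-1}$, the matrix $Y_i$ is determined by its new vectors.
Suppose that $m_i\geqslant1$, and fix all of them but one, say a vector $p$ of the first type.
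Then $Y_i=Y_0+pu\tp$ with $Y_0$ and $u$ fixed.
Here $u$ is a non-trivial combination of the vectors of type $u$ of $Y_i$, which must be linearly independent, so $u\neq0$.
By \eqref{line}, there are at most $\tau q^{m_iN}$ choices for $Y_i$.
Thus, whether or not $m_i=0$, there are at most $(q^N\tau^{1/(2d)})^{m_i}$ choices.
As $\tau\geqslant\rho\geqslant q^{-N}$, the base is at least $1$, and so
\begin{equation*}
	E\leqslant q^{O_*(1)}(q^N\tau^{1/(2d)})^{rd}\leqslant q^{O_*(1)}\bigl(q^{dN}\sqrt\rho/\beta\bigr)^r.
\end{equation*}
Comparing with \eqref{energy} and using \eqref{spectrum}, we obtain
\begin{equation*}
	\sqrt\rho\geqslant\alpha^{\zeta}\beta^2|S|\,q^{-dN-O_*(1)}\geqslant q^{-11t\zeta k-O_*(1)},
\end{equation*}
which proves the lemma.
\end{proof}

We now prove $(*)$.
By \eqref{generic}, some $N$-space is disjoint from at least a quarter of the members of $W$.
These members are the graphs of linear maps from a fixed complement into that $N$-space.
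They form a set $\mathcal A\subset\Fq^{N\times k}$ of density at least $\delta q^{-tN}/4\geqslant q^{-2th}$.
The graphs of $X$ and $X'$ meet in dimension $k-\rk(X-X')$, so no difference has rank $h+1$.

Apply Lemma~\ref{matrices}, and keep only the matrices that it provides.
After a change of basis, they have a common row or a common column, which we delete.
This preserves the ranks of differences, and it multiplies the density by at least $q^{h-23t\zeta k}$.
We can repeat the step as long as there are more than $h$ rows and more than $h$ columns, and hence at least $t$ times.
We cannot perform it $t+1$ times, since the density would become at least
\begin{equation*}
	\tfrac14\delta q^{-tN+(t+1)(h-23t\zeta k)}\geqslant q^{k-47t^2\zeta k-O_*(1)}>1.
\end{equation*}
So after $t$ steps only $h$ rows or only $h$ columns are left.
Either we have deleted $t$ columns, and the remaining graphs contain a common $t$-space, or $N=k$ and we have deleted $t$ rows, and they lie in a common $(n-t)$-space.
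Their number is at least $\frac14q^{-23t^2\zeta k}|W|\geqslant q^{-n/200}|W|$.
This proves $(*)$, and the proofs of Theorems~\ref{thm2} and \ref{thm1} are complete.

\section{Proof of Theorem~\ref{thm3}}\label{sec4}

In this section, implied constants may depend on $t$.
Let $\Phi(k):=\qbinom nk\phi_{\sigma,n}(k)$ be the measure of $\ksubsp nk$.
By \eqref{gauss}, we have $\qbinom nk\sigma^kq^{\binom k2}=q^{k\theta n-k^2/2+O(n)}$, and therefore
\begin{equation}\label{layers}
	\Phi(k)=q^{-\frac12(k-\theta n)^2+O(n)}\qquad(0\leqslant k\leqslant n).
\end{equation}
For $k\geqslant t$, the same estimate holds for the measure of a star in $\ksubsp nk$.

Suppose that $\mu_\sigma(U)\geqslant\mu_\sigma(A_n^{(t)}\cup Z_n^{(t)})$, and put $W:=U\setminus Z_n^{(t)}$.
All members of $W$ have dimension at least $t$, and $\mu_\sigma(W)\geqslant\mu_\sigma(A_n^{(t)})$.
It suffices to show that they contain a common $t$-space.

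By Theorem~\ref{thm1}, the layer $W\cap\ksubsp nk$ is no larger than a star if $2t\leqslant k\leqslant\frac n2$.
By \eqref{layers}, the other layers have total measure at most $q^{-\epsilon^2n^2/2+O(n)}$.
Hence, for $k_1:=\lfloor\theta n\rfloor$,
\begin{equation}\label{central}
	|W\cap\ksubsp n{k_1}|\geqslant(1-q^{-\epsilon^2n^2/3})\qbinom{n-t}{k_1-t}.
\end{equation}
By Theorem~\ref{thm1} again, this layer lies in a star.
We take its center $T$ to be the fixed space of $A_n^{(t)}$.

Suppose that some $y\in W$ does not contain $T$, and choose it with $m:=\dim y$ minimal.
Put $j:=\ell-\dim(y\cap T)$, where $\ell=t-1$.
By Claim~\ref{missing}, if $t+j\leqslant a\leqslant n-m+\ell$, then $W$ misses a proportion at least $q^{-\ell n}/4$ of the $a$-spaces containing $T$.
In view of \eqref{central}, this forces $k_1>n-m+\ell$, and so $m\geqslant(\frac12+\epsilon)n$.

Since $n\geqslant\dim(T+y)=m+j+1$, the value $a=n-m+\ell$ is admissible.
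By \eqref{layers}, we get
\begin{align*}
	\mu_\sigma(A_n^{(t)}\setminus W)&\geqslant q^{-\frac12(n-m-\theta n)^2-O(n)},\\
	\mu_\sigma(W\setminus A_n^{(t)})&\leqslant\sum_{k\geqslant m}\Phi(k)\leqslant q^{-\frac12(m-\theta n)^2+O(n)}.
\end{align*}
Now $(m-\theta n)^2-(n-m-\theta n)^2=(2m-n)(1-2\theta)n\geqslant4\epsilon^2n^2$.
So $\mu_\sigma(W)<\mu_\sigma(A_n^{(t)})$ for large $n$.
This contradiction proves Theorem~\ref{thm3}.

\section{Concluding remarks}\label{sec5}

\subsection{The other values of $k$}

Let $k>\frac n2$.
If $2k-n\geqslant t$, then $\ksubsp nk$ itself is $(t-1)$-avoiding.
Otherwise, $x\mapsto x^\perp$ replaces $(k,t)$ by $(n-k,\,n-2k+t)$.
For $n\geqslant(2t)^C$, Theorem~\ref{thm1} then gives the bound $\qbinom{2k-t}{k}$, attained only by the $k$-subspaces of a $(2k-t)$-space.

Let $t\geqslant2$ and $t\leqslant k<2t$, so that $h\leqslant\ell$.
As for sets \cite{Frankl}, the answer is governed by designs.
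Take a collection of $(2k-t)$-spaces such that each $\ell$-space lies in at most one of them.
Their $k$-subspaces form an $\ell$-avoiding family.
Conversely, let $U$ be $\ell$-avoiding.
Then at most $\qbinom{n-\ell+h}{h}$ members contain a given $(\ell-h)$-space.
This is clear if $h=0$, and otherwise it follows from Lemma~\ref{shadow} with $j=g=h$.
Double counting gives
\begin{equation*}
	|U|\leqslant\qbinom n\ell\qbinom{2k-t}{k}\Big/\qbinom{2k-t}{\ell}.
\end{equation*}
The construction attains this bound whenever the corresponding $q$-Steiner system exists; see \cite{KSS}.
It attains it asymptotically as $n\to\infty$ for all fixed $q,k,t$, by \cite{BE}.
For large $n$ the bound is at least twice the size of a star, so the condition $k\geqslant2t$ cannot be weakened.

At $k=2t$ the stars have a close competitor.
If $t$ and $n$ are even, regard $\Fq^n$ as a vector space over $\mathbb F_{q^2}$.
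Its $t$-dimensional $\mathbb F_{q^2}$-subspaces meet in even dimensions over $\Fq$, and there are at least $q^{t(n-2t)}$ of them.
This is a proportion $1-O(1/q)$ of the size of a star.

\subsection{The threshold for $n$}

We have not tried to optimize $C$, but the threshold cannot be linear in $t$.
Let $k=2t$ and $6t\leqslant n\leqslant t^2+3t-3$.
By \cite{KK}, there are $q^{\ell(n-3t)}$ subspaces of dimension $3t$ that pairwise meet in dimension less than $\ell$.
The construction above gives an $\ell$-avoiding family with at least
\begin{equation*}
	q^{\ell(n-3t)+2t^2}\geqslant q^{t(n-2t)+3}>\qbinom{n-t}{k-t}
\end{equation*}
members.
This example needs $k$ to be close to $2t$, and we leave the following question open.

\begin{prob}
Is there an absolute constant $c$ such that the bound in Theorem~\ref{thm1} holds whenever $ct\leqslant k\leqslant\frac n2$?
\end{prob}

\end{document}
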